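# Exact asymptotics of record bursts in the fiber bundle model of creep rupture

Claude

*Autonomous unpublished manuscript*

## Abstract

Record bursts in the equal load sharing fiber bundle model of creep have so far been described by fits to simulations. This paper derives their statistics for a large bundle of $N$ fibers, at any fixed subcritical load and for a class of disorders that includes the uniform and Weibull laws. The total number of records has mean $\frac13\ln^2N-\frac53\ln N\ln\ln N+c_0\ln N+o(\ln N)$, with $c_0$ explicit, and Gaussian fluctuations of width $\ln N/\sqrt3$. A large size $s$ is a record with probability close to $s^{-1}\ln(N/s^{3/2})$. The record size exponent is therefore 1, with a logarithmic correction, and the reported value 1.33 is an effective exponent. After rescaling, the increment and the lifetime of a large record are independent exponential variables. The longest lifetime is of order $N\ln\ln N/\ln N$ bursts and begins at a macroscopic distance from failure.

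**Keywords:** fracture, creep, fiber bundle model, record statistics, branching process

## 1. Introduction

A disordered solid under constant load emits bursts that grow as rupture approaches. A record is a burst larger than all earlier ones. Records are easy to detect above a noisy background, which makes them candidates for warning signals.

Danku and Kun [1] simulated the records of a creeping fiber bundle with equal load sharing (ELS). They found a logarithmic and then an exponential growth of the record number, and a Gaussian total. They fitted the exponent 1.33 to record sizes and increments, and the exponents 0.72 and 1.15 to waiting times. They also found a characteristic rank at which record breaking starts to accelerate. Later studies treated porous compression [2], increasing load with fat-tailed disorder [3], and local load sharing [4]. Ref. [3] observed a size exponent 1 for stationary burst sequences and a steeper law for accelerating ones, and proposed the longest-lived record as an early warning. These record results are all numerical, and I know of no derivation of them.

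Several ideas used below come from earlier work. The mean field burst law is due to Hemmer and Hansen [5], and its branching process form appears in [6]. The scale $N^{2/3}$ near failure goes back to Daniels and Skyrme [7]. The description of integer records by hazard rates is Shorrock's [8], and martingale limit theorems for independent discrete observations are given in [9]. Record numbers of order $\ln^2 n$ were found by Krug [10] for independent variables with broadening distributions, and by Penrose [11] for coverage thresholds. These record theorems do not cover a bundle, where each burst changes the law of the next and the sequence ends at an instability.

Here the record laws of the model of [1] are proved directly from its dynamics. Section 2 estimates single bursts and locates the first burst above a given size. Section 3 obtains the number, sizes, increments and lifetimes of records.

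## 2. Material & Methods

### 2.1 The creeping bundle

The fibers have independent strengths with distribution $F$. When $j$ fibers are broken, each survivor carries the load $z_j=N\sigma_0/(N-j)$. A fiber breaks immediately if this load exceeds its strength. It also breaks when its accumulated damage reaches a threshold. The damage thresholds are independent, have a common continuous law, and are independent of the strengths. Under ELS all survivors have the same damage, so the damage law affects only the physical time.

Assume that $F$ has a positive $C^2$ density on its support $(0,z_{\max})$, where $z_{\max}\le\infty$. Assume also that
$$g(z)=\frac{zF'(z)}{1-F(z)}$$
increases from $0$ to $\infty$, with $g'>0$. The uniform and all Weibull laws qualify. The bundle strength is $\sigma_c=\max_z z(1-F(z))$, and the load ratio $\sigma_s=\sigma_0/\sigma_c\in(0,1)$ is fixed.

For a broken fraction $x$, define
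$$\lambda(x)=g\Big(\frac{\sigma_0}{1-x}\Big),\qquad \epsilon=1-\lambda,\qquad I=\lambda-1-\ln\lambda\asymp\epsilon^2 .$$
Creep starts at the smallest root $x_0$ of $x=F(\sigma_0/(1-x))$. It becomes unstable at $x_c>x_0$, where $\lambda(x_c)=1$. The results involve the two constants
$$I_0=I(x_0),\qquad \kappa=\lambda'(x_c)\propto1/\sigma_s .$$
For uniform disorder,
$$\lambda(x_0)=\frac{1-\sqrt{1-\sigma_s}}{1+\sqrt{1-\sigma_s}},\qquad\kappa=\frac4{\sigma_s}.$$

Throughout,
$$L=\ln N,\qquad K=K_s=\frac{N}{\sqrt{2\pi}\,\kappa\,s^{3/2}},\qquad w=w_s=\ln K_s .$$
Fix a large constant $K_0$, and let $s_*\asymp N^{2/3}$ be the largest $s$ with $K_s\ge K_0$. The constants $c,C>0$ do not depend on $N$ or $s$. "Overwhelming probability" means $1-O(N^{-10})$.

Besides the usual martingale and binomial inequalities, three standard facts are used.

* **Cycle lemma [12].** If nonnegative integers $\xi_1,\dots,\xi_s$ sum to $s-1$, exactly one cyclic shift satisfies $\xi_1+\dots+\xi_i\ge i$ for all $i<s$. Hence a branching process with independent offspring numbers $\xi_i$ has total size $s$ with probability $s^{-1}P(\xi_1+\dots+\xi_s=s-1)$.
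* **DKW inequality [13].** The empirical distribution function of $n$ independent samples deviates somewhere from the true one by more than $t$ with probability at most $2e^{-2nt^2}$.
* **Martingale central limit theorem [14].** Suppose martingales start at zero, have uniformly bounded increments, and have summed conditional variances $(1+o_P(1))v_N$ with $v_N\to\infty$. Their final values divided by $\sqrt{v_N}$ then converge to a standard Gaussian.

### 2.2 Cascades released by damage

A *stable state* is a number $j<N$ of broken fibers at which immediate breaking has stopped. The root $x_0$ is simple, so by DKW the first stable state is $Nx_0+O(N^{0.6})$ with overwhelming probability. Initial loading is not counted as a burst.

A *cascade* is one damage breaking together with the immediate breakings it causes. A cascade of size $S\ge2$ is a burst of size $\Delta=S-1$. The final collapse is assigned $S=\infty$ and, as in [1], is not a record. The $k$th record has size $\Delta_r^k$ and is the $n_k$th burst. Its increment is $\delta_k=\Delta_r^{k+1}-\Delta_r^k$ and its lifetime is $m_k=n_{k+1}-n_k$.

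At a stable state $j$, the past reveals about each survivor's strength only that it exceeds $z_j$. The stable states therefore form a Markov chain. Write
$$p_j(s)=P_j(S=s),\qquad \bar p_j(s)=P_j(S\ge s).$$
At state $j$, the functions $\lambda,\epsilon,I$ are evaluated at $j/N$. Set $u=sI$ for $j\le Nx_c$ and $u=0$ beyond. Before $x_c$ one has $\epsilon s^2/N\asymp\sqrt u/K$.

Cascades will be compared with the Borel law
$$b_\lambda(s)=\frac{e^{-\lambda s}(\lambda s)^{s-1}}{s!}=\lambda^{-1}b_1(s)e^{-sI},\qquad \bar b_\lambda(s)=\sum_{r\ge s}b_\lambda(r).$$
This is the total size of a branching process with Poisson($\lambda$) offspring. For $\lambda<1$ its mean is $1/\epsilon$. Stirling's formula gives $b_1(s)\sim(2\pi)^{-1/2}s^{-3/2}$, and
$$\ln\frac{b_1(s+1)}{b_1(s)}=-\frac3{2s}+O(s^{-2}).$$
Expanding $\bar b_\lambda(s)/b_\lambda(s)=\sum_{r\ge0}e^{-rI}b_1(s+r)/b_1(s)$ then gives, for $c\le\lambda\le1$,
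$$\bar b_\lambda(s)\asymp\frac{e^{-u}}{\sqrt s\,(1+u)},\qquad \frac{b_\lambda(s)}{\bar b_\lambda(s)}=1-e^{-I}+O(1/s),\tag{1}$$
$$s\,\frac{b_\lambda(s)}{\bar b_\lambda(s)}=u+\frac32+O\Big(\frac1u+\frac{u^2}s\Big)\qquad(u\ge1).\tag{2}$$
If $u\to\infty$ and $I\to0$, then $\bar b_\lambda(s)\sim e^{-u}/(u\sqrt{2\pi s})$.

**Lemma 1.** Let $j/N$ lie in a small fixed neighborhood of $[x_0,x_c]$.

(a) For $s\le N^{2/3}$,
$$p_j(s)=b_\lambda(s)\exp O\Big(\frac{s^{3/2}+|\epsilon|s^2}{N}\Big).$$

(b) If $\epsilon>0$ and $s\le c\epsilon N$, then
$$\bar p_j(s)\le Cs^{-1/2}e^{-u+C\epsilon s^2/N}\le Cs^{-1/2}e^{-u/2}.$$

(c) If $s\le s_*$ and $u\le w$, then $p_j(s)/\bar p_j(s)\le Cw/s$.

*Proof.* After the damage breaking, $N'=N-j-1$ fibers remain. Let $\xi_i$ count those with strength in $(z_{j+i-1},z_{j+i}]$, and put $W_i=\sum_{l\le i}(\xi_l-1)$. Then $S$ is the first $i$ with $W_i=-1$. The $\xi_i$ are multinomial, and their cell probabilities satisfy
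$$N'\pi_i=\lambda+O(i/N),\qquad \pi_{i+1}/\pi_i=1+O(1/N).$$

(a) Put $\Pi=\sum_{i\le s}\pi_i$ and $\ell_i=\ln(s\pi_i/\Pi)$. Comparing with equal cells and applying the cycle lemma gives
$$p_j(s)=\frac1s\,P\{\mathrm{Bin}(N',\Pi)=s-1\}\;E^*e^{\sum\xi_i\ell_i}.$$
Under $E^*$, $s-1$ points fall uniformly into $s$ cells, conditioned on $W_i\ge0$ for $i<s$.

We have $\ell_i=O(s/N)$ and $\sum(e^{\ell_i}-1)=0$, so $\sum\ell_i=O(s^3/N^2)$. Summation by parts gives
$$\Big|\sum\xi_i\ell_i\Big|\le \frac{Cs^3}{N^2}+\frac{Cs}{N}\Big(1+\max_i|W_i|\Big).$$
The conditioned walk is a cyclic shift of the unconditioned one. By DKW, $\max|W_i|/\sqrt s$ therefore has a uniformly Gaussian tail. The $E^*$ factor is thus $\exp O(s^{3/2}/N)$.

Let $\mu=N'\Pi=\lambda s+O(s^2/N)$. The logarithm of the ratio of the binomial probability to the Poisson($\mu$) probability is
$$-\frac{(s-1-\mu)^2}{2N'}+O\Big(\frac sN+\frac{s^3}{N^2}\Big).$$
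Replacing $\mu$ by $\lambda s$ changes the logarithm of the Poisson probability by $O\big((|\epsilon|+1/s)s^2/N+s^3/N^2\big)$. All these errors are within the stated bound.

(b) Given its predecessors, $\xi_i$ is binomial with at most $N'$ trials. Its success probability $q_i$ satisfies $-N'\ln(1-q_i)=\lambda+O(i/N)$. For $i\le s$ it is therefore dominated by a Poisson variable of mean $\lambda+Cs/N<1$. Hence $\bar p_j(s)\le\bar b_{\lambda+Cs/N}(s)$, and (1) applies.

(c) If $\epsilon\ge0$, sum (a) over sizes between $s$ and $s+s/(1+u)$, where its error is bounded.

If $\epsilon<0$, then (a) gives $p_j(s)\le Cs^{-3/2}$, because $I\ge c\epsilon^2$ and $|\epsilon|s^2/N\le|\epsilon|\sqrt s$. Until $s$ fibers have been found, the $\xi_i$ dominate independent binomials with $N'-s$ trials and mean $1-Cs/N$. By the cycle lemma and Stirling's formula, that branching process has each size in $[s,2s]$ with probability at least $cs^{-3/2}$. Hence $\bar p_j(s)\ge cs^{-1/2}$. ∎

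The next lemma locates the collapse and converts broken fibers into burst numbers. Define
$$\nu(x)=\int_{x_0}^x(1-\lambda)(1-e^{-\lambda})\,dx' .$$

**Lemma 2.** Let $Y=AN^{2/3}\sqrt L$, with $A$ a large constant. The following hold with overwhelming probability.

(a) No cascade of size at least $s_*$ starts before $Nx_c-Y$, and no stable state exceeds $Nx_c+3Y$. In particular, only $O(\sqrt L)$ records have $S>s_*$.

(b) At every stable state $j$, the number of bursts so far is $N\nu(\min(j/N,x_c))+O(N^{0.99})$.

*Proof.* (a) For $j<Nx_c-Y$, Lemma 1(b) gives $\bar p_j(s_*)\le CN^{-cA^2}$. This proves the first claim and shows that the chain visits some $j\in[Nx_c-Y,Nx_c]$.

Suppose that a later state $j+r>Nx_c+3Y$ is stable, with $k=N-j-r$ survivors. At least $k$ of the fibers intact at $j$ must then be stronger than $z_{j+r}$. The number of such fibers is binomial with mean $ke^{-D}$, where
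$$D=\int_{z_j}^{z_{j+r}}(g(z)-1)\frac{dz}z\ge \frac{cr^2}{N^2}.$$
(If $z_{j+r}\ge z_{\max}$, there are none.)

For $r\le cN$ the variance is $O(r)$. Bernstein's inequality bounds the probability by $e^{-cr^3/N^2}\le e^{-cL^{3/2}}$. For larger $r$, Chernoff's bound is $\exp[-k(D-1+e^{-D})]$. Here $D\ge c$, and $D/L\to\infty$ for $k\le\sqrt N$ because $g\to\infty$. Summing over $r$ proves (a).

(b) While $\epsilon\ge N^{-0.01}$, Lemma 1(b) allows us to truncate cascades at size $N^{0.03}$. By Lemma 1(a), the increment of $N\nu(j/N)$ and the indicator of a burst both have conditional mean $1-e^{-\lambda}+O(N^{-0.9})$. Azuma's inequality bounds their accumulated difference by $O(N^{0.6})$. By (a), only $O(N^{0.99})$ further cascades occur. ∎

### 2.3 First appearance of a given size

Let $X_s$ be the state from which the first cascade of size at least $s$ starts, and let $U_s$ be the value of $u=sI$ there. Set $\eta_s=1$ if that cascade has size exactly $s$, and $\eta_s=0$ otherwise. For $s\ge2$, $\eta_s=1$ means precisely that $s-1$ is a record size.

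The histories up to $X_s$ form a filtration $\mathcal G_s$ indexed by *size*. The variable $\eta_s$ is $\mathcal G_{s+1}$-measurable, and
$$P(\eta_s=1\mid\mathcal G_s)=H_s:=\frac{p_{X_s}(s)}{\bar p_{X_s}(s)}.\tag{3}$$
Thus $\sum_s(\eta_s-H_s)$ is a martingale, and the main task is to locate $X_s$.

**Lemma 3.** Let $2\le s\le s_*$. Start the chain at any state with $u\ge w/2$, and let $u_0$ be the smaller of this initial value and $4w$.

(a) $P(U_s>4w)\le C/K$ and $P(U_s>4w,\ \eta_s=1)\le C/(sK)$.

(b) For $w/2\le v\le u_0$,
$$P(U_s\le v)=\big(1+O(K^{-1/2})\big)\exp\big[-(1+O(K^{-1/3}))\Lambda(v)\big],$$
where
$$\Lambda(v)=\frac Ns\int_v^{u_0}\frac{\lambda}{\lambda'}\,\bar b_\lambda(s)\,du\;\asymp\;K\int_v^{u_0}\frac{e^{-u}}u\,du .$$
In the first integral, $\lambda$ and $\lambda'$ are evaluated where $sI=u$. The ratio of the two expressions tends to 1 if $w\to\infty$ and $w/s\to0$.

*Proof.* (a) A unit interval of $u\ge1$ contains $O(N/(s\epsilon))$ states. By Lemma 1(a), $E_j\min(S,\lceil1/I\rceil)\ge c/\epsilon$. The cap $\lceil 1/I\rceil$ is itself $O(N/(s\epsilon))$. Optional stopping therefore bounds the expected number of cascades started in the interval by $O(N/s)$.

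By Lemma 1, each such cascade has $\bar p_j(s)\le Cs^{-1/2}e^{-u/2}$ and $p_j(s)\le Cs^{-3/2}e^{-u/2}$. Sum over the intervals above $4w$.

(b) Consider the zone $w/2\le u\le4w$. Apply Lemma 1(a) to sizes below $4s$, where its error is $O(\sqrt w/K)$, and Lemma 1(b) to the remaining tail. The Borel sizes at least $s$ contribute a fraction $O(e^{-u})$ of the Borel mean. Therefore
$$\bar p_j(s)=\bar b_\lambda(s)\big(1+O(K^{-1/3})\big),\qquad E_j[S;\,S<s]=\epsilon^{-1}\big(1+O(K^{-1/3})\big).\tag{4}$$

Regard $\Lambda$ as a function of $j$. Since $du/dj=-s\epsilon\lambda'/(N\lambda)$, its derivative is $\epsilon\bar b_\lambda(s)$. Over $s$ consecutive states, $u$ and the logarithm of this derivative change by $O(\sqrt w/K)$. A cascade of size $S<s$ therefore raises $\Lambda$ by
$$S\epsilon\,\bar b_\lambda(s)\big(1+O(\sqrt w/K)\big)=O(K^{-1/2}).$$
Together with (4), this gives for $\theta\in[1/2,2]$
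$$E_j\big[e^{\theta(\Lambda(j+S)-\Lambda(j))};\,S<s\big]=1+\bar b_\lambda(s)\big(\theta-1+O(K^{-1/3})\big).$$

Kill the chain at its first cascade of size at least $s$. The process $e^{\theta\Lambda}\mathbf 1_{\rm alive}$ is a supermartingale for $\theta=1-CK^{-1/3}$ and a submartingale for $\theta=1+CK^{-1/3}$. Stop it when $u\le v$. The overshoots on entering the zone and on stopping change $\Lambda$ by $O(K^{-1/2})$, and (a) covers the approach to the zone. This proves the formula. The estimates of $\Lambda$ follow from (1) and the asymptotic form of $\bar b_\lambda$. ∎

In particular, for $v\ge w/2$,
$$P(U_s>v)\le C\Big(\frac{Ke^{-v}}w+K^{-1/2}\Big),\qquad P(U_s\le v)\le C\exp\Big(-\frac{cKe^{-v}}w\Big),\tag{5}$$
where the second bound requires $v\le u_0-1$.

**Lemma 4.** Start the chain at the first stable state.

(a) For $2\le s\le L^2$, $U_s=\min(sI_0,L)+O(\ln L)$ with probability $1-O(L^{-10})$, and
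$$E\big|H_s-\big(1-e^{-\min(I_0,L/s)}\big)\big|\le \frac{C\ln L}s .$$

(b) For $L^2<s\le s_*$, put $G_s=(U_s-w+\ln w)\mathbf 1\{w/2\le U_s\le4w\}$. Then
$$sH_s=w-\ln w+\tfrac32+G_s+e_s,\qquad E|e_s|\le C\Big(\frac1w+\frac{w^2}s\Big),$$
and $P(|G_s|>t)\le Ce^{-t/8}$. As $w\to\infty$, $P(G_s\le t)\to\exp(-e^{-t})$. If $16s\le s'\le s_*$ and $w_{s'}\to\infty$, then $\mathrm{Cov}(G_s,G_{s'})\to0$. These limits are uniform in the sizes.

*Proof.* (a) Always $U_s\le sI_0+o(1)$. Lemma 1(b) gives $\bar p_j(s)\le Ce^{-u}$, so a union bound over states gives $P(U_s>L+10\ln L)=O(L^{-10})$.

For the lower bound, take a block of $N/L^3$ states on which $u\le L-10\ln L$. Crossing it with cascades smaller than $s$ takes at least $N/L^5$ cascades. Each has size $s$ with probability at least $cL^{-3}e^{-u}$, so the crossing probability is at most $e^{-cL^2}$. Since $u$ changes by $O(1/L)$ across the block,
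$$U_s\ge\min(sI_0,\,L-10\ln L)-O(1/L)$$
with overwhelming probability.

On this event $I\ge c/L$ at $X_s$. Use Lemma 1(a) up to size $L^4$ and Lemma 1(b) beyond. This gives $H_s=(1+O(N^{-1/2}))\,b_\lambda(s)/\bar b_\lambda(s)$, and (1) completes the proof.

(b) Inside the zone $w/2\le U_s\le4w$, the expansion follows from Lemma 1(a), (4) and (2). Above the zone, use Lemma 3(a) and $E[H_s;U_s>4w]=P(U_s>4w,\eta_s=1)$. Below it, use Lemma 1(c) and (5), with Lemma 2(a) excluding states far beyond $x_c$. Together these give
$$E[sH_s+w;\ U_s\notin[w/2,4w]]\le CwK^{-1/2},\tag{6}$$
which proves the bound on $e_s$.

The tail bound on $G_s$ follows from (5). The limit law follows from Lemma 3(b), since $\Lambda(w-\ln w+t)\to e^{-t}$.

For the covariance, note that with probability tending to one, $U_s$ lies in the zone and the cascade from $X_s$ is smaller than $4s$. After that cascade, $s'I\ge16(w_s/2-o(1))>4w_{s'}$. Restart Lemma 3 there, with size $s'$. The conditional law of $G_{s'}$ has the same limit whatever the past. The tail bounds turn this asymptotic independence into vanishing covariance. ∎

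## 3. Results

### 3.1 Number of records

Let $R_N$ be the total number of records before failure. Write $\gamma_E$ for Euler's constant and $E_1(y)=\int_y^\infty e^{-t}\,dt/t$.

**Theorem 1.** Define
$$\mu_N=\frac13L^2-\frac53L\ln L+c_0L,\qquad c_0=\frac{8-\gamma_E-\ln(2\pi\kappa^2)}3-E_1(I_0).$$
Then $ER_N=\mu_N+o(L)$, and
$$\frac{R_N-\mu_N}{L/\sqrt3}\ \Longrightarrow\ \mathcal N(0,1).$$

*Proof.* By Lemma 2(a), with overwhelming probability,
$$R_N=\sum_{s=2}^{s_*}H_s+\sum_{s=2}^{s_*}(\eta_s-H_s)+O(\sqrt L).$$
We first show that $\sum H_s=\mu_N+o(L)$ in mean absolute value.

For $0<y\le I_0$, define
$$\Phi(y)=\int_0^{1/y}\big(1-e^{-\min(I_0,1/t)}\big)\,dt=\frac{1-e^{-y}}y+E_1(y)-E_1(I_0).\tag{7}$$
By Lemma 4(a), the sizes $s\le L^2$ contribute
$$L\,\Phi(1/L)+O(\ln^2L)=L\big[\ln L+1-\gamma_E-E_1(I_0)\big]+o(L).$$

For $s>L^2$, Lemma 4(b) gives $\sum E|e_s|/s=O(\ln L)$. It also gives $EG_s\to\gamma_E$, the mean of the limiting Gumbel law.

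The variance of $\sum G_s/s$ is $o(L^2)$. Indeed, the pairs $s\le s'$ with $s'<16s$ or $w_{s'}\le\sqrt L$ have total weight $\sum1/(ss')=O(L^{3/2})$. All other pairs have covariance $o(1)$.

Now $ds/s=-\frac23dw$, and $s=L^2$ corresponds to $w_1=L-\ln(\sqrt{2\pi}\kappa)-3\ln L$. The sizes $s>L^2$ therefore contribute
$$\frac23\int_0^{w_1}\Big(w-\ln w+\gamma_E+\frac32\Big)dw+o(L)=\frac{L^2}3-\frac83L\ln L+\frac{5+2\gamma_E-\ln(2\pi\kappa^2)}3L+o(L).$$
The two contributions add up to $\mu_N+o(L)$. Since $R_N\le N$, this proves the formula for the mean.

The martingale has bounded increments and summed conditional variance $\sum H_s(1-H_s)$. To bound $E\sum H_s^2$, note that the sizes $s\le L^2$ contribute $O(L\ln L)$. For larger sizes, $H_s\le C/L$ inside the zone, which contributes $O(L)$. By (6), the rest contributes $O(1)$. The conditional variance is thus $(1+o_P(1))L^2/3$, and the martingale central limit theorem applies. ∎

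The leading term is independent of both load and disorder. Its coefficient is three times smaller than $L^2$ because sizes are cut off at $N^{2/3}$ and the density of records per unit of $\ln s$ falls linearly from $L$ to zero.

The same estimates give the number $N_n$ of records among the first $n$ bursts.

**Theorem 2.** The following limits hold in probability.

(a) For $n=\lfloor N^a\rfloor$ with $0<a<1$,
$$\frac{N_n}{\ln n}\to B=\frac{1-e^{-I_0}}{I_0}.$$

(b) For $n=\lfloor N\nu(x)\rfloor$ with $x_0<x<x_c$,
$$\frac{N_n}{L}\to\Phi(I(x)).$$

*Proof.* For fixed $t$, the martingale in (3), summed over $s\le tL$, has variance $O(L)$. By Lemma 4(a),
$$\frac1L\sum_{s\le tL}\eta_s\to\int_0^t\big(1-e^{-\min(I_0,1/y)}\big)\,dy .$$
It remains to find the largest size among the first $n$ bursts.

In case (a), these bursts take between $n$ and $Cn$ cascades with probability tending to one. By Lemma 2(b) they all have $I=I_0+o(1)$. For $s\asymp L$, Lemma 1 gives $\bar p_j(s)=e^{-sI_0+o(L)}$. The largest size is therefore $(1+o_P(1))\,aL/I_0$.

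In case (b), Lemma 2(b) places the $n$th burst at $j=Nx+o(N)$. The location of $U_s$ in Lemma 4(a) shows that the largest size so far is $(1+o_P(1))\,L/I(x)$. ∎

For uniform disorder, $B=0.137$ at $\sigma_s=0.001$ and $B=0.918$ at $\sigma_s=0.9$. The coefficients fitted in [1] range from 0.16 to 0.87 over these loads.

As $x\to x_c$, one has $\Phi(I)\sim\ln(1/I)$, and $I$ becomes proportional to the number of remaining bursts. The limiting curve thus diverges logarithmically in the distance to failure. It replaces the empirical exponential term of [1] and has no adjustable parameter.

### 3.2 Record sizes, increments and waiting times

Let $\rho_N(s)=P(\eta_s=1)$. The histogram of record sizes pooled over samples is $p(\Delta_r)=\rho_N(\Delta_r+1)/ER_N$.

**Theorem 3.**

(a) For $2\le s\le L^2$,
$$\rho_N(s)=1-e^{-\min(I_0,L/s)}+O\Big(\frac{\ln L}s\Big).$$

(b) If $s/L^2\to\infty$ and $s/N^{2/3}\to0$, then
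$$\rho_N(s)=\frac{\ln K_s-\ln\ln K_s+\gamma_E+\frac32+o(1)}{s}.\tag{8}$$

(c) In the range of (b), condition on $s-1$ being a record size. Its increment $\delta$ and lifetime $m$ then satisfy
$$\Big(\frac{w_s\,\delta}{s},\ \frac{\kappa\,s\,m}{(1-e^{-1})N}\Big)\Longrightarrow(\mathcal E_1,\mathcal E_2),$$
where $\mathcal E_1$ and $\mathcal E_2$ are independent exponential variables of mean one.

*Proof.* Since $\rho_N(s)=EH_s$, parts (a) and (b) follow from Lemma 4.

For (c), Lemma 4(b) gives $E|sH_s/w-1|\to0$. Conditioning on $\eta_s=1$ therefore changes the law of $X_s$ by $o(1)$ in total variation. In particular, $Z=e^{-G_s}$ is still asymptotically exponential of mean one.

Restart Lemma 3 at $X_s+s$, with size $s+1$. The initial value of $(s+1)I$ is $U_s+o(1)$. For $T=U_s-U_{s+1}$ this gives
$$P(T>t\mid Z)=e^{-Z(e^t-1)}+o_P(1),\qquad\text{so}\qquad P(T>t)\to e^{-t}.$$

At $X_{s+1}$ we have $u/w\to1$. By (4) and the asymptotic form of $\bar b_\lambda$, the conditional probability that $\delta>ys/w$ tends to $e^{-y}$, whatever the history. Thus the next record exists with probability tending to one, and $w\delta/s$ is asymptotically exponential and independent of $T$.

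It remains to convert $T$ into bursts. Count only cascades of size at most $s$. By (4), the mean fall of $u$ per cascade is $(1+o(1))\kappa s/N$. Its second moment is at most
$$C(s\epsilon/N)^2\,E_j[S^2;S\le s]\le Cs^3\epsilon/N^2 .$$
Over $O(N/s)$ cascades, the accumulated variance is $O(\sqrt w/K)\to0$. By Doob's inequality, the fall $T$ takes $(T+o_P(1))N/(\kappa s)$ cascades. Each is a burst with conditional probability $1-p_j(1)\to1-e^{-1}$, and the law of large numbers completes the proof. ∎

The size distribution is thus nearly flat up to $L/I_0$, and it decays as $1/s$, with a logarithmic factor, up to the scale $N^{2/3}$. Equation (8) gives the local exponent
$$-\log_2\frac{\rho_N(2s)}{\rho_N(s)}=1+\frac{3+o(1)}{2\ln K_s}.$$
Its leading form equals 1.33 at $\ln K_s\approx4.5$. For $N=10^7$, uniform disorder and $\sigma_s=1/2$, that corresponds to $s\approx300$. This comparison is only indicative, since the logarithms are small at that system size.

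The load enters (8) only through $s/(N\sigma_s)^{2/3}$. The load scaling exponent, fitted as 0.65 in [1], is therefore $2/3$ for every admissible disorder.

**Corollary.** The empirical distribution of
$$\frac1L\big(\ln\Delta_r^k,\ \ln\delta_k,\ \ln m_k\big)$$
over the records of one sample converges in probability to the law of $(a,a,1-a)$. Here $a$ has density $3(1-\tfrac32a)$ on $[0,\tfrac23]$.

*Proof.* By (3) and Lemma 4(b), the number of records with $N^{a_1}<s\le N^{a_2}$ is
$$L^2\int_{a_1}^{a_2}\Big(1-\frac32a\Big)da+o_P(L^2).$$
By Theorem 3(c) and Markov's inequality, all but $o_P(L^2)$ records have $\delta=sN^{o(1)}$ and $m=N^{1+o(1)}/s$. Divide by $R_N\sim L^2/3$. ∎

On logarithmic scales, therefore,
$$p(\delta)\propto\frac{\ln(N/\delta^{3/2})}{\delta},\qquad p(m)\propto\frac{\ln(m/N^{1/3})}{m}\quad(N^{1/3}\ll m\ll N).$$
Both exponents equal 1. Any other exponent would concentrate the logarithmic distribution at one end of its range. The correction steepens the increment distribution and flattens the waiting time distribution.

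### 3.3 Evolution of the record sequence

By Theorem 3(c), large records have lifetimes of order $N/s$, which shrink as failure approaches. The turning point must therefore lie among the small records. Let $k^*$ be the rank of the longest-lived record of a sample, as in [3], and define
$$\psi(x)=I\,\frac{\lambda(1-e^{-\lambda})}{\lambda'}=I\,\Big|\frac{d\nu}{dI}\Big|,\qquad\psi^*=\max_{[x_0,x_c]}\psi .$$

**Theorem 4.** In probability,
$$m_{k^*}\sim\psi^*\,\frac{N\ln\ln N}{\ln N}.$$
If $\psi$ has a unique maximizer $x^*$, then $x^*<x_c$ and
$$n_{k^*}/N\to\nu(x^*),\qquad k^*/L\to\Phi(I(x^*)).$$
For uniform disorder $x^*=x_0$ at every load, so $k^*\sim B\ln N$ and $n_{k^*}/N\to0$.

*Proof.* Put $\tau=N\ln L/L$ and fix a small $\beta>0$. By Lemma 2(b), burst numbers can be measured by $N\nu$, with error $o(\tau)$.

*Upper bound.* Take a grid of $O(L)$ points $x\in[x_0,x_c]$, spaced by $1/L$ in $\nu$. For each, define $x'$ by
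$$N[\nu(x')-\nu(x)]=(\psi(x)+\beta)\tau .$$
If $x'$ does not exist, or if $I(x')<1/L$, then at most $(\psi(x)+\beta+o(1))\tau$ bursts remain after $x$.

Otherwise choose $s=O(L^2)$ with $Ke^{-sI(x')}/w\asymp\ln^2L$. This is possible because consecutive sizes change the expression by a bounded factor. Then $sI(x')=L+O(\ln L)$, and the definition of $\psi$ gives
$$s[I(x)-I(x')]\ge(1+c\beta)\ln L .$$
By (5), the probability that $X_s\notin[Nx,Nx']$ is at most
$$CL^{-1-c\beta}\ln^2L+CK^{-1/2}+Ce^{-c\ln^2L}=o(1/L).$$
The cascade from $X_s$ is a record. With probability tending to one, every such interval therefore contains a record. Hence every record born at a fraction $x$ lives at most $(\psi(x)+\beta+o(1))\tau$ bursts.

*Lower bound.* Choose an interval inside $(x_0,x_c)$ on which $\psi\ge\psi^*-\beta$. Divide it into at least $cL/\ln L$ blocks $[x,x']$, each containing $(\psi^*-2\beta)\tau$ bursts as measured by $N\nu$. For each block choose $s\asymp L$ with $Ke^{-sI(x')}/w\asymp1$. Across the block, $u$ falls by $t\le(1-c\beta)\ln L$.

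Call a block successful if a cascade of size at least $s$ starts during the first unit fall of $u$, and no later such cascade starts in the block. Cascades larger than $L^3$ have negligible probability here. Given the past, Lemma 3(b) bounds the probability of the first requirement below by $ce^{-t}$, and that of the second by $c$.

Each block thus succeeds with conditional probability at least $cL^{-1+c\beta}$. Some block succeeds with probability tending to one. A successful block contains $(\psi^*-2\beta-o(1))\tau$ consecutive bursts with no record.

Letting $\beta\to0$ gives the asymptotics of $m_{k^*}$. It also shows that record $k^*$ is born where $\psi=\psi^*-o_P(1)$. Since $\psi(x_c)=0$, this place stays away from $x_c$. Lemma 2(b) and Theorem 2(b) now give $n_{k^*}$ and $k^*$. If $x^*=x_0$, the lower bound on $k^*$ comes from Theorem 2(a), because $n_{k^*+1}>N^a$ for every $a<1$ with probability tending to one.

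For uniform disorder $\lambda'=\lambda^2/\sigma_0$, so $\psi=\sigma_0I\,(1-e^{-\lambda})/\lambda$. This is strictly decreasing on $0<\lambda<1$, so $x^*=x_0$. ∎

## 4. Discussion

The record statistics of the creeping ELS bundle follow from the location of the first cascade of size at least $s$. For large $s$ it occurs at $sI\approx\ln(N/s^{3/2})$, and $s$ is then a record with probability close to $I$. This gives the $1/s$ law with its logarithmic factor. Summing over sizes gives $\frac13\ln^2N$ records.

The Gaussian total and the initial logarithmic growth observed in [1] are confirmed, and their parameters are now explicit. The fitted exponents 1.33, 0.72 and 1.15 are not asymptotic. At every fixed subcritical load, the size, increment and waiting time exponents all equal 1.

Theorem 4 limits what the longest-lived record can say about failure in this model. Its rank is of order $\ln N$, whereas the total number of records is of order $\ln^2N$. It occurs while the branching ratio is still bounded away from one. For uniform disorder it occurs within a vanishing initial fraction of the burst sequence, so in a large bundle it does not mark an imminent collapse.

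The results hold for fixed load as $N\to\infty$. Their corrections decay slowly and can be substantial at simulated sizes. The last records, of size comparable to $N^{2/3}$, have only been bounded in number. Local load sharing and the increasing load protocol of [3] are not covered.
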